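\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\fq}{\mathfrak q}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Growth of multiplicities on a fixed domain]{Nearly linear growth of eigenvalue multiplicities on a fixed domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weyl's law implies that the $k$-th Dirichlet eigenvalue of a bounded domain has multiplicity $o(k)$. We show that this bound is optimal for connected domains in every dimension $d\geq2$, even if the boundary has finite measure and is smooth except at one point. We also determine the maximal growth exponent of the multiplicities for each Minkowski dimension of the boundary.
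\end{abstract}

\maketitle

\section{Introduction}

This paper concerns multiple eigenvalues of the \emph{fixed membrane problem}
\begin{equation}
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^d$, $d\geq2$, is a bounded domain (a connected open set) and $u\in H^1_0(\Omega)$. We list the eigenvalues as $\lambda_1<\lambda_2\leq\cdots$ and write $m_k(\Omega)$ for the multiplicity of $\lambda_k$.

Most of the literature fixes the index and lets the geometry vary. In the plane, the work of Cheng~\cite{Cheng} and Nadirashvili~\cite{Nad} gives $m_k\leq2k-1$ for smooth domains; see~\cite{HMN,BH} for refinements. Hoffmann-Ostenhof, Michor and Nadirashvili~\cite{HMN} drew attention to the shortage of examples with high multiplicity. Very recently, Chen, Long and Zhang~\cite{CLZ2} found the sharp universal bound, and constructed for each $k$ a planar domain with an eigenvalue of multiplicity $k$ that first occurs at index $k$. In higher dimensions, finitely many multiplicities can be prescribed at will, both on manifolds~\cite{CdV1} and on Euclidean domains~\cite{CLZ1}. In all these examples the domain or metric changes with the multiplicity.

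Much less is known when $\Omega$ is fixed and $k\to\infty$. Upper bounds then come from Weyl's law, since a multiplicity is a jump of the counting function. One has $m_k=o(k)$ for every bounded domain, and $m_k=O(k^{(d-1)/d})$ for smooth ones~\cite{Seeley}. Between these cases, the relevant quantity is the volume of the boundary layer,
\[
V_\Omega(\delta)=|\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}|.
\]
Suppose that $\partial\Omega$ has finite upper inner Minkowski content of dimension $D\in[d-1,d)$, meaning that
\begin{equation}\label{eq:Mink}
V_\Omega(\delta)\leq C\delta^{d-D}\qquad\text{for all }\delta>0.
\end{equation}
Then the remainder in Weyl's law is $O(\lambda^{D/2})$, with an extra factor $\log\lambda$ if $D=d-1$ (see~\cite{Lap,NS}). Consequently,
\begin{equation}\label{eq:upper}
m_k=O(k^{D/d})\ \text{ if }D>d-1,\qquad m_k=O(k^{(d-1)/d}\log k)\ \text{ if }D=d-1.
\end{equation}

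The classical examples fall far short of these bounds. Multiplicities are at most two on the disk and $k^{o(1)}$ on the square, while balls and cubes in $\R^d$ only reach the exponent $(d-2)/d$. This leaves the question of how fast the multiplicities of a single domain can actually grow. Our main theorem answers it: no bound better than $o(k)$ holds, even in the plane. Throughout the paper, $\omega:\mathbb N\to(0,\infty)$ is any given function with $\omega(k)\to\infty$.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there is a bounded domain $\Omega\subset\R^d$ such that
\[
m_k(\Omega)\geq\frac{k}{\omega(k)}\qquad\text{for infinitely many }k.
\]
Its boundary has finite $(d-1)$-dimensional measure and is $C^\infty$ except at one point.
\end{theorem}

The intermediate bounds are attained as well.

\begin{theorem}\label{thm:Mink}
For every $d\geq2$ and $D\in[d-1,d)$ there are $c>0$ and a bounded domain $\Omega\subset\R^d$, which satisfies~\eqref{eq:Mink} and is $C^\infty$ except at one boundary point, such that for infinitely many $k$,
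\[
m_k(\Omega)\geq c\,k^{D/d}\ \text{ if }D>d-1,\qquad m_k(\Omega)\geq\frac{k^{(d-1)/d}}{\omega(k)}\ \text{ if }D=d-1.
\]
\end{theorem}

By~\eqref{eq:upper}, the order of growth in Theorem~\ref{thm:Mink} is optimal for $D>d-1$. For $D=d-1$ the exponent is optimal, and a factor $\omega(k)\log k$ separates the two bounds. Our construction needs the singular boundary point, and in the plane it needs infinitely many holes. It does not determine the maximal growth for smooth, Lipschitz or simply connected planar domains.

Section~\ref{sec:ideas} explains the argument and states the key proposition. Sections~\ref{sec:rod} and~\ref{sec:pert} supply the tools for its proof, which is given in Section~\ref{sec:block}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:final}, and Theorem~\ref{thm:Mink} in Section~\ref{sec:Mink}.

\section{Proof of Theorem 1: Main ideas}\label{sec:ideas}

\subsection{Initial observations}
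For disconnected sets, large multiplicities are trivial. A union of $N$ congruent cubes has an eigenvalue of multiplicity $N$, and if that eigenvalue is $1$, the cubes fit in a box of side $CN^{1/d}$. One can then place rescaled copies of such boxes side by side. Connecting the cubes, however, generally splits the eigenvalue, and $N(N+1)/2$ equations must be solved to restore it. In the plane we cannot devote a channel to each pair of cubes. Nor can we afford an auxiliary cavity for each pair, since the volume must remain $O(N)$. Finally, each multiple eigenvalue has to survive the attachment of all the other boxes.

\subsection{Stable eigenvalues}
To address the last point we use the transversality condition of Arnold~\cite{Arnold}, in the manner of Colin de Verdi\`ere~\cite{CdV1,CdV2}. Let $\Omega$ be a bounded open set and $E_\lambda$ an eigenspace. For $X\in C_c^\infty(\R^d,\R^d)$ and $u,v\in E_\lambda$, set
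\[
h_X(u,v)=\int_\Omega(\nabla u\cdot\nabla v-\lambda uv)\divg X-(DX+DX^T)\nabla u\cdot\nabla v .
\]
This is the derivative at $s=0$ of the form $\int(\nabla u\cdot\nabla v-\lambda uv)$ on $(\mathrm{id}+sX)(\Omega)$, pulled back to $\Omega$. If $\Omega$ is smooth near the support of $X$, integration by parts gives Hadamard's formula
\begin{equation}\label{eq:Had}
h_X(u,v)=\int_{\partial\Omega}(X\cdot\nu)\,\partial_\nu u\,\partial_\nu v,
\end{equation}
where $\nu$ always denotes the \emph{inward} normal. We call a finite set $\Lambda$ of eigenvalues \emph{stable} if any family of symmetric bilinear forms, one on each $E_\lambda$ with $\lambda\in\Lambda$, is given by $h_X$ for a single field $X$.

The following proposition provides a connected and stable substitute for the $N$ cubes. Its essential feature is the bound on the diameter, which does not follow from a bound on the index of the eigenvalue.

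\begin{proposition}\label{prop:block}
Let $d\geq2$, $D\in[d-1,d)$ and $N\geq2$. There is a smooth bounded domain $B\subset\R^d$ for which $1$ is a stable eigenvalue of multiplicity $N$, and
\begin{equation}\label{eq:block}
V_B(\delta)\leq C\big(N\min(\delta,1)+\delta^{d-D}\big),\qquad
\diam B\leq\begin{cases}CN^{1/d}&\text{if }D>1,\\ CN&\text{if }D=1.\end{cases}
\end{equation}
The constant $C$ depends only on $d$.
\end{proposition}

\subsection{Cancelling the interaction}
We place $N$ rooms, each with an eigenvalue near $1$, between two congruent thin rods. The rooms communicate with the rods through many tiny windows. In a thin rod, solutions of $\Delta u+u=0$ do not propagate but decay exponentially, according to an explicit kernel $K$. As the windows shrink, room $a$ acts on the two rods as a pair of discrete measures $\rho_a^+,\rho_a^-$, and the interaction of rooms $a$ and $b$ becomes proportional to
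\begin{equation}\label{eq:C}
C_{ab}=\langle\rho_a^+,K\rho_b^+\rangle+\langle\rho_a^-,K\rho_b^-\rangle .
\end{equation}
The sizes of the windows determine the absolute values of the masses. Their signs are dictated by the eigenfunction of the room, which can afford few sign changes.

It turns out that one sign change is enough. We construct measures $\rho_a^R$ that are pairwise orthogonal with respect to $K$, each consisting of a positive part with a small oscillating correction to its left. Reflecting the construction gives measures $\rho_a^L$. For $\rho_a^\pm=\rho_a^R\pm\rho_a^L$, the cross terms in~\eqref{eq:C} cancel, so all the $C_{ab}$ vanish. At the same time, each oscillating correction is dominated by the main part of the other measure. Hence $\rho_a^+$ is positive and $\rho_a^-$ changes sign once.

\subsection{Overview of the remaining proof}
Lemma~\ref{lem:cancel} carries out this construction. Lemma~\ref{lem:windows} justifies~\eqref{eq:C}, and a degree argument then yields an exactly multiple eigenvalue. Its stability comes from Lemma~\ref{lem:indep}. Stability allows us to smooth the domain (Lemmas~\ref{lem:persist} and~\ref{lem:smooth}) and to join infinitely many such domains (Lemma~\ref{lem:glue}).

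\section{Uniform bounds on the kernel of a thin rod}\label{sec:rod}

We write points of $\R^d$ as $(x,y,z)$ with $z\in\R^{d-2}$; the last variable is absent if $d=2$. Fix $\ell>0$, and for $w\in(0,1)$ consider the rod
\[
S=(0,\ell)\times w\Sigma,\qquad\Sigma=(0,1)\times(-\tfrac12,\tfrac12)^{d-2}.
\]
Its first eigenvalue exceeds $\pi^2$. Suppose that $\Delta u+u=0$ in $S$, with boundary values $f$ supported inside the face $\{y=0\}$. On that face and away from the support of $f$,
\begin{equation}\label{eq:DN}
\partial_\nu u(p)=\int\mathcal K(p,p')f(p')\,dp',
\end{equation}
where $\mathcal K$ is the derivative $\partial_y\partial_{y'}$ of the Green function of $-\Delta-1$. This kernel is symmetric, and continuous off the diagonal.

Let $K(x,x')$ be its restriction to the line $\{y=0,\ z=0\}$. Separation of variables gives, for $x<x'$,
\begin{equation}\label{eq:K}
K(x,x')=w^{-d-1}\sum_{n\geq1}c_n\frac{\sinh(\gamma_nx)\sinh(\gamma_n(\ell-x'))}{\gamma_n\sinh(\gamma_n\ell)},\qquad
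\gamma_n=\Big(\frac{\pi^2\kappa_n}{w^2}-1\Big)^{1/2}.
\end{equation}
Here $\pi^2\kappa_n$ runs over the distinct eigenvalues of $\Sigma$, and $c_n=\sum|\partial_y\psi(0)|^2$, summed over an orthonormal basis of the eigenspace. We discard the terms with $c_n=0$. Then $\kappa_1<\kappa_2<\cdots$ is an infinite sequence of positive integers depending only on $d$, and $1\leq c_n\leq C\kappa_n^d$. For $d=2$, one has $\kappa_n=n^2$ and $c_n=2\pi^2n^2$.

In this section, a \emph{measure} is a real measure with finite support in $(0,\ell)$. Its sign changes are those of its nonzero masses, read from left to right. We write $K\sigma(x)=\int K(x,x')\,d\sigma(x')$ and $\langle\sigma,g\rangle=\int g\,d\sigma$.

The first lemma controls the high moments of a measure with few sign changes. Its proof is the classical Rolle argument for Chebyshev systems; compare~\cite{Polya}.

\begin{lemma}\label{lem:moments}
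Let $\sigma\neq0$ be a measure on $(0,\xi_0]$ with fewer than $q$ sign changes. Put $s_n(x)=\sinh(\gamma_nx)/\sinh(\gamma_n\xi_0)$ and $m=\max_{i\leq q}|\langle\sigma,s_i\rangle|$. Then $m>0$, and
\[
|\langle\sigma,s_n\rangle|\leq C\kappa_n^q\,m\qquad\text{for all }n,
\]
where $C$ depends only on $q$ and $d$.
\end{lemma}

\begin{proof}
A smooth odd function $f$ with $j$ zeros in $(0,\xi_0]$ has $2j+1$ zeros in $[-\xi_0,\xi_0]$. By Rolle's theorem, each operator $\frac d{dx}\pm\gamma=e^{\mp\gamma x}\frac d{dx}e^{\pm\gamma x}$ removes at most one of them. Hence
\begin{equation}\label{eq:Rolle}
\prod_{i<j}\Big(\frac{d^2}{dx^2}-\gamma_i^2\Big)f\quad\text{has at least three zeros in }[-\xi_0,\xi_0].
\end{equation}
This holds whether zeros are counted with or without multiplicity. In particular, a nontrivial combination of $s_1,\dots,s_j$ has at most $j-1$ zeros in $(0,\xi_0]$, counted with multiplicity.

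Let $r<q$ be the number of sign changes of $\sigma$. Choose points $\zeta_1<\dots<\zeta_r$ outside its support that separate its blocks of constant sign. For $j\leq r+1$ and $n\geq j$, let $P_{j,n}$ be the unique element of $s_n+\spn(s_1,\dots,s_{j-1})$ vanishing at $\zeta_1,\dots,\zeta_{j-1}$. The function $P_j=P_{j,j}$ has simple zeros at these points and no other zeros in $(0,\xi_0]$.

At any other point $x\in(0,\xi_0]$, put $\alpha=P_{j,n}(x)/P_j(x)$ and apply~\eqref{eq:Rolle} to $P_{j,n}-\alpha P_j$. For some $\xi\in(0,\xi_0]$ we obtain
\[
\alpha=\frac{s_n(\xi)}{s_j(\xi)}\prod_{i<j}\frac{\kappa_n-\kappa_i}{\kappa_j-\kappa_i}.
\]
Since $0<s_n\leq s_j$ on $(0,\xi_0]$, it follows that $|P_{j,n}|\leq\kappa_n^q|P_j|$ there. Newton's interpolation formula reads
\[
s_n=P_{i,n}+\sum_{j<i}\frac{P_{j,n}(\zeta_j)}{P_j(\zeta_j)}P_j,\qquad i\leq\min(n,r+1).
\]
With $n=i$, it gives inductively $|\langle\sigma,P_i\rangle|\leq Cm$ for $i\leq r+1$. The measure $P_{r+1}\sigma$ has constant sign, so
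\[
0<\int|P_{r+1}|\,d|\sigma|=|\langle\sigma,P_{r+1}\rangle|\leq Cm .
\]
The same formula with $i=r+1$ now proves the claim for $n>r$. For $n\leq r$ it is trivial.
\end{proof}

\begin{lemma}\label{lem:decay}
Fix $0<\xi_0<\xi_1<\xi_2<\ell$, an integer $q\geq1$ and $\theta>0$. If $w$ is small enough, every measure $\sigma\neq0$ on $(0,\xi_0]$ with fewer than $q$ sign changes satisfies
\[
\sup_{\xi_2\leq x<\ell}|K\sigma(x)|<\theta\max_{0\leq i<q}|K\sigma(\xi_1+iw)| .
\]
In particular, the right-hand side is nonzero.
\end{lemma}

\begin{proof}
By~\eqref{eq:K}, on $[\xi_1,\ell)$ we have
\[
K\sigma=\sum_nb_ne_n,\qquad e_n(x)=\frac{\sinh(\gamma_n(\ell-x))}{\sinh(\gamma_n(\ell-\xi_1))}\leq e^{-\gamma_n(x-\xi_1)}.
\]
For small $w$, the coefficient $b_n$ is $\langle\sigma,s_n\rangle$ times a factor comparable to $w^{-d-1}c_n\gamma_n^{-1}e^{-\gamma_n(\xi_1-\xi_0)}$, uniformly in $n$. Let $b=\max_{n\leq q}|b_n|$, which is positive by Lemma~\ref{lem:moments}. For $n>q$ we have $\gamma_n-\gamma_q\geq\pi(\sqrt{\kappa_n}-\sqrt{\kappa_q})/w$, so the same lemma gives
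\[
\sum_{n>q}|b_n|\leq Cb\sum_{n>q}\kappa_n^{q+d}e^{-\pi(\sqrt{\kappa_n}-\sqrt{\kappa_q})(\xi_1-\xi_0)/w}=o(1)\,b
\]
as $w\to0$, uniformly in $\sigma$. Thus $|K\sigma|\leq o(1)\,b$ on $[\xi_2,\ell)$. On the other hand, the $q\times q$ matrix $(e_n(\xi_1+iw))$ converges to the invertible Vandermonde matrix $(e^{-\pi\sqrt{\kappa_n}\,i})_{1\leq n\leq q,\,0\leq i<q}$. Hence $\max_i|K\sigma(\xi_1+iw)|\geq cb$, with $c>0$ independent of $\sigma$ and $w$.
\end{proof}

Now fix points $0<x_1<x_1'<\dots<x_N<x_N'<\ell$, and define the clusters
\[
L_a=\{x_a+iw:0\leq i<3^a\},\qquad R_a=\{x_a'-iw:0\leq i<3^{N+1-a}\}.
\]
For small $w$, they lie on opposite sides of the midpoint of $[x_a,x_a']$.

\begin{lemma}\label{lem:cancel}
For all small $w$ there are measures $\rho_a^\pm$ supported on $L_a\cup R_a$ such that:
\begin{enumerate}
\item $\rho_a^+$ is positive at every point of $L_a\cup R_a$, while $\rho_a^-$ is negative at every point of $L_a$ and positive at every point of $R_a$;
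\item the numbers $C_{ab}$ in~\eqref{eq:C} vanish for $a<b$;
\item the map $(\rho_a^+)_a\mapsto(C_{ab})_{a<b}$ has surjective differential at this point.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathbf 1_A$ for the counting measure of $A$. We construct inductively $\rho_a^R=\mathbf 1_{R_a}+\sigma_a$, where $\sigma_a$ is supported on $L_a$ and has total variation at most $\frac12$, so that
\[
\langle\rho_a^R,K\rho_b^R\rangle=0\qquad\text{for }b<a.
\]
Take $\sigma_1=0$. For $a\geq2$, a combination $\sigma$ of $\rho_1^R,\dots,\rho_{a-1}^R$ has at most $\sum_{b<a}(3^b+1)<3^a$ blocks of constant sign. Apply Lemma~\ref{lem:decay} with $q=3^a$, $\theta=\frac123^{-N}$ and $(\xi_0,\xi_1,\xi_2)=(x_{a-1}',x_a,\frac12(x_a+x_a'))$. This yields
\[
|\langle\mathbf 1_{R_a},K\sigma\rangle|\leq\tfrac12\max_{L_a}|K\sigma| .
\]
By the Hahn--Banach theorem, there is a measure $\sigma_a$ on $L_a$ of total variation at most $\frac12$ with $\langle\sigma_a,K\sigma\rangle=-\langle\mathbf 1_{R_a},K\sigma\rangle$ for all such $\sigma$. This completes the induction.

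The kernel is invariant under $x\mapsto\ell-x$. The reflected construction therefore gives measures $\rho_a^L$, pairwise orthogonal in the same sense, such that $\rho_a^L-\mathbf 1_{L_a}$ is supported on $R_a$ and has total variation at most $\frac12$. The measures $\rho_a^\pm=\rho_a^R\pm\rho_a^L$ satisfy (1), and
\[
C_{ab}=2\langle\rho_a^R,K\rho_b^R\rangle+2\langle\rho_a^L,K\rho_b^L\rangle=0 .
\]

A combination of $\rho_1^+,\dots,\rho_{b-1}^+$ has fewer than $b$ sign changes. By Lemma~\ref{lem:decay}, the functions $K\rho_a^+$ with $a<b$ are thus linearly independent on $L_b$. Varying $\rho_b^+$ then produces any variation of $(C_{ab})_{a<b}$, without affecting $C_{ab'}$ for $a<b'<b$. This proves (3).
\end{proof}

For all but countably many $w$, the numbers $\gamma_n$ are linearly independent over $\mathbb Q$. Indeed, the functions $t\mapsto\sqrt{\kappa_n-t}$ have distinct branch points, so a nontrivial finite combination of them has isolated zeros in $(0,1)$.

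\begin{lemma}\label{lem:indep}
Suppose that the $\gamma_n$ are linearly independent over $\mathbb Q$, and let $\rho_a\neq0$ be a measure on $[x_a,x_a']$ for each $a$. Then the products $(K\rho_a)(K\rho_b)$, $a\leq b$, are linearly independent on every nondegenerate interval $J\subset(0,x_1)$.
\end{lemma}

\begin{proof}
On $(0,x_1)$ we have $(K\rho_a(x))_a=\sum_nv_n\sinh(\gamma_nx)$. The vector $v_n\in\R^N$ is a positive multiple of $\big(\int\sinh(\gamma_n(\ell-x))\,d\rho_a(x)\big)_a$, and $|v_n|\leq Cc_ne^{-\gamma_nx_1}$. The $v_n$ span $\R^N$, because no nonzero combination of the $\rho_a$ has all these moments equal to zero, by the reflected form of Lemma~\ref{lem:moments}.

Suppose that $\sum A_{ab}(K\rho_a)(K\rho_b)=0$ on $J$, with $A$ symmetric. The series are holomorphic in $|\operatorname{Re}x|<x_1$. Restricting to the imaginary axis, we obtain the absolutely convergent identity
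\[
\sum_{i,j}(v_i\cdot Av_j)\sin(\gamma_it)\sin(\gamma_jt)=0,\qquad t\in\R.
\]
The frequency $\gamma_n+\gamma_m$ differs from every $|\gamma_i-\gamma_j|$, and equals $\gamma_i+\gamma_j$ only if $\{i,j\}=\{n,m\}$. Averaging against $\cos((\gamma_n+\gamma_m)t)$ gives $v_n\cdot Av_m=0$ for all $n,m$. Hence $A=0$.
\end{proof}

\section{Perturbation of stable eigenvalues}\label{sec:pert}

\subsection{Persistence}
For open subsets of a fixed ball, we write $\Omega_n\to\Omega$ if
\begin{itemize}
\item each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, and
\item every weak limit point in $H^1(\R^d)$ of a sequence $v_n\in H^1_0(\Omega_n)$ lies in $H^1_0(\Omega)$.
\end{itemize}
This implies convergence in the sense of Mosco. The Dirichlet resolvents then converge in the operator norm of $L^2(\R^d)$, and hence so do the eigenvalues and spectral projections; see~\cite{Daners}. The second condition is automatic if $\Omega_n\subset\Omega$. If $\Omega$ is Lipschitz, it suffices that the limit points vanish almost everywhere outside $\Omega$, as happens when $|\Omega_n\setminus\Omega|\to0$.

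We need the following version of the stability principle of~\cite{CdV2}.

\begin{lemma}\label{lem:persist}
Let $\Lambda$ be a stable set of eigenvalues of $\Omega$, and let $\Omega_n\to\Omega$. There are fields $Y_n\in C_c^\infty(\R^d,\R^d)$, tending to zero in every $C^j$ norm, such that for large $n$, $\Lambda$ is a stable set of eigenvalues of $(\mathrm{id}+Y_n)(\Omega_n)$, with the same multiplicities.
\end{lemma}

\begin{proof}
Choose $X_1,\dots,X_q$ so that the $h_{X_j}$ form a basis of the space of families of symmetric forms on the $E_\lambda$, $\lambda\in\Lambda$. Put $\Phi_t=\mathrm{id}+\sum t_jX_j$. For $\lambda\in\Lambda$, let $\fq_t$ be the pull-back of $\int(\nabla u\cdot\nabla v-\lambda uv)$ by $\Phi_t$. For small $t$, this is a smooth family of bounded forms on $H^1(\R^d)$.

Let $e_1,\dots,e_m$ be an orthonormal basis of $E_\lambda$. For large $n$, the spectral subspace of $\Omega_n$ for a small interval around $\lambda$ has an orthonormal basis $e_{1,n},\dots,e_{m,n}$ with $e_{i,n}\to e_i$ in $L^2$. The convergence holds in $H^1$ too, since the Dirichlet integrals converge. Let $Z_n$ be the $L^2$-orthogonal complement of this subspace in $H^1_0(\Omega_n)$. For $t$ in a fixed small ball, $\fq_t$ is invertible on $Z_n$, uniformly in $n$.

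Let $u_{i,n}(t)$ be the element of $e_{i,n}+Z_n$ that is $\fq_t$-orthogonal to $Z_n$, and let $M_n^\lambda(t)$ be the matrix of $\fq_t$ on these functions. The multiplicity of $\lambda$ in $\Phi_t(\Omega_n)$ is $\dim\ker M_n^\lambda(t)$. The maps $M_n=(M_n^\lambda)_{\lambda\in\Lambda}$ are uniformly bounded in $C^2$, and $M_n(0)\to0$. Since the derivatives of $u_{i,n}$ lie in $Z_n$,
\begin{equation}\label{eq:dM}
\partial_{t_j}M_n^\lambda(t)_{ik}=(\partial_{t_j}\fq_t)(u_{i,n}(t),u_{k,n}(t)).
\end{equation}
As $u_{i,n}(0)=e_{i,n}$, at $t=0$ this converges to $h_{X_j}(e_i,e_k)$. Thus $DM_n(0)$ converges to an isomorphism. By the inverse function theorem, there are $t_n\to0$ with $M_n(t_n)=0$ and $DM_n(t_n)$ invertible. Take $Y_n=\Phi_{t_n}-\mathrm{id}$. At $t=t_n$, the right-hand side of~\eqref{eq:dM} is the form $h$ of the field $X_j\circ\Phi_{t_n}^{-1}$ on the new eigenspace. This proves stability.
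\end{proof}

\subsection{Smoothing}
We shall use two elementary properties of the boundary layer. First, $V_\Omega\leq\sum_jV_{\Omega_j}$ if the open sets $\Omega_j\subset\Omega$ cover $\Omega$ up to a null set. Second, $V_{\Psi(\Omega)}(\delta)\leq2^dV_\Omega(2\delta)$ if $\Psi$ is a $2$-bi-Lipschitz homeomorphism of $\R^d$.

\begin{lemma}\label{lem:smooth}
Let $\Omega$ be a bounded domain with $V_\Omega\leq F$, where $F(\delta)$ is nondecreasing and $F(\delta)/\delta$ is nonincreasing. There are smooth domains $\Omega_s\subset\Omega$ with $\Omega_s\to\Omega$ as $s\to0$ and $V_{\Omega_s}\leq CF$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Take the union of the closed cubes of the grid $s\mathbb Z^d$ at distance at least $s$ from $\R^d\setminus\Omega$. Let $\psi_s$ be the convolution of its indicator function with a standard mollifier of radius $s/2$. On the concentric triple of any grid cube, $\psi_s$ agrees, up to translation and scaling, with one of finitely many smooth functions. By Sard's theorem, these have a common regular value $t\in(0,1)$. The smooth open set $W=\{\psi_s>t\}\subset\Omega$ contains all points of $\Omega$ at distance at least $Cs$ from $\partial\Omega$.

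For $\delta\geq s$ we obtain $V_W(\delta)\leq V_\Omega(C\delta)\leq CF(\delta)$. For $\delta<s$, note that the distance of any point of $\partial W$ to $\partial\Omega$ is between $s/2$ and $Cs$. Hence the $\delta$-neighborhood of $\partial W$ meets at most $Cs^{-d}F(s)$ grid cubes. There are finitely many local models, so it meets each cube in volume at most $C\delta s^{d-1}$. Thus $V_W(\delta)\leq C\delta F(s)/s\leq CF(\delta)$.

Let $\Omega_s$ be the component of $W$ containing a fixed point of $\Omega$. Since $\Omega$ is connected, each of its compact subsets lies in $\Omega_s$ for small $s$.
\end{proof}

\section{Constructing the building blocks}\label{sec:block}

We fix $d$, $D$ and $N$ as in Proposition~\ref{prop:block}. Three small parameters will be chosen, in this order: the radius $\eta$ of certain tubes, the width $w$ of the rods, and a parameter $\varepsilon$ that governs the windows.

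\subsection{The rooms}
Let $\beta=\pi\sqrt d$ and $G(\tau)=(0,2\beta+\tau)\times(0,\beta)^{d-1}$. The first three eigenvalues of $G(0)$ are $1-\frac3{4d}$, $1$ and $1+\frac5{4d}$. The second eigenvalue is strictly decreasing in $\tau$. Fix $\tau_0\in(0,\beta/10)$ so that, for $|\tau|\leq\tau_0$, it stays within $\frac1{8d}$ of $1$ and the others stay at distance at least $\frac1{2d}$ from $1$. We take the second eigenfunction to be negative for $x<\beta+\tau/2$ and positive for $x>\beta+\tau/2$. Mark the four boundary points with
\[
(x,y)=(\tfrac12\beta,0),\quad(\tfrac32\beta,0),\quad(\tfrac54\beta,\beta),\quad(\tfrac74\beta,\beta),
\]
and all other coordinates equal to $\beta/2$. The inward normal derivative is negative at the first point and positive at the other three.

Place $N$ translates of $\overline{G(\tau_0)}$, pairwise disjoint, in a box
\[
\mathcal B=(0,\ell)\times(0,h)\times(-h,h)^{d-2}.
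\]
If $D>1$, use a cubic array, so that $\ell,h\leq CN^{1/d}$. If $D=1$, and hence $d=2$, use a horizontal row, so that $\ell\leq CN$ and $h\leq C$. Choose $0<x_1<x_1'<\dots<x_N'<\ell$, and join the marked points of the $a$-th translate, in the order listed, to
\begin{equation}\label{eq:ends}
(x_a,0,0),\quad(x_a',0,0),\quad(x_a,h,0),\quad(x_a',h,0).
\end{equation}
We do so by $4N$ disjoint polygonal arcs in $\overline{\mathcal B}$, which meet the translates and $\partial\mathcal B$ only at their endpoints.

For the row, such arcs clearly exist, with total length and total number of segments at most $CN$. For the cubic array, first draw them for $N$ small homothetic copies placed in a row. Then apply a diffeomorphism of $\mathcal B$, equal to the identity near $\partial\mathcal B$, that moves these copies one by one to their positions and then dilates them. Finally, approximate the resulting arcs by polygonal ones.

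The \emph{room} $Q_a(\tau)$ is the union of the $a$-th translate of $G(\tau)$ with four \emph{tubes}, the $\eta$-neighborhoods in $\mathcal B$ of its arcs. For small $\eta$, the closures of the rooms are disjoint and avoid the segment $J\times\{h\}\times\{0\}$, where $J=[x_1/4,x_1/2]$.

\begin{lemma}\label{lem:rooms}
Let $\eta$ be small and $|\tau|\leq\tau_0$. Then $Q_a(\tau)$ has exactly one eigenvalue $\mu_a(\tau)$ within $\frac1{4d}$ of $1$. It is simple, and $\mu_a(\tau_0)<1<\mu_a(-\tau_0)$. A normalized eigenfunction $\varphi_a$ can be chosen continuously in $\tau$ so that $\partial_\nu\varphi_a$ is negative at the first point in~\eqref{eq:ends} and positive at the other three.
\end{lemma}

\begin{proof}
If $\eta\to0$ and $\tau'\to\tau$, then $Q_a(\tau')$ converges to the translate of $G(\tau)$. This gives the claims about eigenvalues, uniformly in $\tau$. We choose the sign of $\varphi_a$ so that it converges to the second eigenfunction above.

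Consider a small half-ball in $G(\tau)$ centered at a marked point, in which the limit eigenfunction is, say, positive. By odd reflection and interior estimates, the convergence holds in $C^1$ near the curved part of its boundary, up to the flat face. The limit has positive normal derivative on that face, so $\varphi_a\geq0$ on the curved part for small $\eta$.

Let $W$ be the union of the half-ball and the attached tube. The negative part of $\varphi_a|_W$ lies in $H^1_0(W)$. If it is nonzero, its Rayleigh quotient is $\mu_a<2$, which contradicts the Faber--Krahn inequality once $|W|$ is small. So $\varphi_a\geq0$ on $W$, and Hopf's lemma gives $\partial_\nu\varphi_a>0$ at the flat end of the tube.
\end{proof}

We attach two rods of width $w\leq\eta$ to the outside of the box, and set
\[
S^+=\{(x,h+y,z):(x,y,z)\in S\},\qquad S^-=\{(x,-y,z):(x,y,z)\in S\},
\]
\[
\Omega_0=S^+\cup S^-\cup\bigcup_aQ_a(\tau_a),\qquad\tau=(\tau_a)\in[-\tau_0,\tau_0]^N.
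\]
This set is a union of convex pieces: the translates of $G(\tau_a)$, the rods, and the neighborhoods of the segments of the arcs. For a convex set, $V(\delta)$ is at most its volume, and at most $\delta$ times its surface area. Let $\mathcal L$ be the sum of $\ell$, the total length of the arcs, and their number of segments. Then
\[
V_{\Omega_0}(\delta)\leq CN\min(\delta,1)+C\mathcal L\eta^{d-2}\min(\delta,\eta).
\]
If $D>1$, the last term is at most $C\mathcal L\eta^{D-1}\delta^{d-D}$, and we require $\mathcal L\eta^{D-1}\leq1$. If $D=1$, then $\mathcal L\leq CN$. We now fix $\eta$, and in both cases obtain
\begin{equation}\label{eq:layer}
V_{\Omega_0}(\delta)\leq C\big(N\min(\delta,1)+\delta^{d-D}\big),
\end{equation}
with $C$ depending only on $d$.

\subsection{The windows}
Choose $w$ small enough for Lemma~\ref{lem:cancel}, and such that the $\gamma_n$ are linearly independent over $\mathbb Q$. By that lemma and the implicit function theorem, there are $t_0>0$ and a continuous family
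\[
t=(t_{ab})_{a<b}\in[-t_0,t_0]^{N(N-1)/2}\longmapsto(\rho_a^+)_a
\]
of measures, positive at every point of $L_a\cup R_a$, for which $C_{ab}=t_{ab}$. The measures $\rho_a^-$ stay fixed.

We regard $\rho_a^+$ as a measure on the line $\{(x,h,0)\}$ and $\rho_a^-$ as a measure on the line $\{(x,0,0)\}$. Their atoms are the \emph{ports} of room $a$, and $\rho(p)$ denotes the mass at a port $p$. By Lemma~\ref{lem:rooms}, if $w$ is small, all ports lie inside the flat ends of the tubes, and $\rho(p)$ has the sign of $\partial_\nu\varphi_a(p)$ for every $\tau$. We fix such a $w$. Near a port, $\Omega_0$ is the complement of a hyperplane. In that hyperplane we open a \emph{window} $I_p$, an open ball centered at $p$ whose radius $r_p$ is specified below.

For $f\in C_c^\infty(I_p)$, let $Hf$ be its Poisson extension to both sides of the hyperplane. Let $\mathcal H_p$ be the completion of $C_c^\infty(I_p)$ in the norm $\|f\|^2=\int_{\R^d}|\nabla Hf|^2$, which is a multiple of the $\dot H^{1/2}$ norm. Let $e_p\in\mathcal H_p$ represent the functional $f\mapsto\int f$. By scaling from the unit ball,
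\[
\|f\|_{L^2}\leq Cr_p^{1/2}\|f\|,\qquad\|f\|_{L^1}\leq Cr_p^{d/2}\|f\|,\qquad\|e_p\|=c\,r_p^{d/2},
\]
with $c=c(d)>0$. For a port of room $a$, we define $r_p$ by
\begin{equation}\label{eq:radius}
\|e_p\|^2=\varepsilon^2\,\frac{\rho(p)}{\partial_\nu\varphi_a(p)} .
\end{equation}
For small $\varepsilon$, the set $\Omega_\varepsilon=\Omega_0\cup\bigcup_pI_p$ is a domain. In the next lemma, error terms refer to $\varepsilon\to0$ and are uniform in $(\tau,t)$.

\begin{lemma}\label{lem:windows}
For small $\varepsilon$ there are functions $u_1,\dots,u_N\in H^1_0(\Omega_\varepsilon)$ and a symmetric $N\times N$ matrix $M$, continuous in $(\tau,t)$, with the following properties.
\begin{enumerate}
\item If $M=0$, then $u_1,\dots,u_N$ is a basis of the eigenspace of $\Omega_\varepsilon$ with eigenvalue $1$.
\item $M_{aa}=\mu_a(\tau_a)-1+O(\varepsilon^2)$, and $M_{ab}=-\varepsilon^4(t_{ab}+o(1))$ for $a<b$.
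\item $\partial_\nu u_a(x,h,0)=\varepsilon^2(K\rho_a^+(x)+o(1))$, uniformly for $x\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H=\bigoplus_p\mathcal H_p=\bigoplus_a\mathcal H^a$, where $\mathcal H^a$ collects the ports of room $a$. We write $(\cdot,\cdot)$ for its inner product. For $f\in\mathcal H$ and continuous $\psi$,
\begin{equation}\label{eq:point}
\|f\|_{L^1}\leq C\varepsilon\|f\|,\qquad\int_{I_p}f\psi=\psi(p)(f,e_p)+o(\varepsilon)\|f\|.
\end{equation}

\emph{Extension from the windows.} Choose cutoffs $\chi_p$, independent of $\varepsilon$ and equal to $1$ near $p$. We take them supported in disjoint balls in which $\Omega_0$ is the complement of a hyperplane. Put $Ef=\sum_p\chi_pHf_p$. On each parallel hyperplane, the $L^2$ norm of $Hf_p$ is at most $\|f_p\|_{L^2}$. Outside a fixed neighborhood of $p$, the Poisson formula bounds the $C^1$ norm of $Hf_p$ and the $L^2$ norm of $\nabla Hf_p$ by $C\|f_p\|_{L^1}$. Therefore
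\begin{equation}\label{eq:E}
\|Ef\|_{L^2}+\|\Delta Ef\|_{L^2(\Omega_0)}=o(1)\|f\|,\qquad\int|\nabla Ef|^2=(1+o(1))\|f\|^2.
\end{equation}
For smooth $f$, the function $Ef$ is Lipschitz and vanishes on $\partial\Omega_\varepsilon$, so $E$ maps $\mathcal H$ into $H^1_0(\Omega_\varepsilon)$. Conversely, if $v\in C_c^\infty(\Omega_\varepsilon)$ has trace $f$ on the windows, then $v-Ef\in H^1_0(\Omega_0)$, and $\|f\|\leq C\|v\|_{H^1}$ by Dirichlet's principle. Hence $H^1_0(\Omega_\varepsilon)=H^1_0(\Omega_0)\oplus E\mathcal H$.

\emph{Reduction to a matrix.} Let $\fq(u,v)=\int(\nabla u\cdot\nabla v-uv)$. Extend the $\varphi_a$ by zero, and let $Z$ be their $L^2$-orthogonal complement in $H^1_0(\Omega_0)$. The other eigenvalues of $\Omega_0$ stay away from $1$, so $\fq$ is uniformly invertible on $Z$. Thus there is a unique $u_f\in Ef+H^1_0(\Omega_0)$ that is $L^2$-orthogonal to all the $\varphi_a$ and $\fq$-orthogonal to $Z$. By~\eqref{eq:E}, $\|u_f-Ef\|_{H^1}=o(1)\|f\|$. The self-adjoint operator defined by $(Tf,g)=\fq(u_f,u_g)$ therefore satisfies $T=I+o(1)$ in norm.

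By Green's formula, $\fq(u_f,\varphi_a)=-(F_a,f)$, where $F_a\in\mathcal H^a$ represents integration against $\partial_\nu\varphi_a$ over the windows of room $a$. Set
\[
f_a=T^{-1}F_a,\qquad u_a=\varphi_a+u_{f_a},\qquad M_{ab}=\fq(u_a,u_b)=(\mu_a-1)\delta_{ab}-(T^{-1}F_a,F_b).
\]
The decomposition
\[
H^1_0(\Omega_\varepsilon)=Z\oplus\{u_f:f\in\mathcal H\}\oplus\spn(u_1,\dots,u_N)
\]
is $\fq$-orthogonal, and $\fq$ is invertible on the first two summands. This proves (1). For fixed $\varepsilon$, stretching the sets $G(\tau_a)$ and dilating the windows identifies all the domains with a fixed one. The pulled-back forms and the $\varphi_a$ depend continuously on $(\tau,t)$, and so does $M$.

\emph{Asymptotics.} By~\eqref{eq:point},
\[
F_a=\sum_p\partial_\nu\varphi_a(p)\,e_p+o(\varepsilon),
\]
summed over the ports of room $a$. In particular $\|F_a\|=O(\varepsilon)$, which gives the formula for $M_{aa}$. By~\eqref{eq:radius}, any $f=F_a+o(\varepsilon)$ satisfies
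\begin{equation}\label{eq:mass}
(f,e_p)=\begin{cases}\varepsilon^2\rho(p)+o(\varepsilon^2)&\text{if $p$ is a port of room $a$},\\ o(\varepsilon^2)&\text{otherwise}.\end{cases}
\end{equation}
In each rod, $u_f$ solves $\Delta u+u=0$ with boundary values $f$. Hence (3) follows from~\eqref{eq:DN}, \eqref{eq:point} and~\eqref{eq:mass} applied to $f_a$.

Write $T=T_0-T_1$, where $T_0=I+o(1)$ is the block diagonal part of $T$ with respect to $\bigoplus_a\mathcal H^a$. If $f\in\mathcal H^a$, then $u_f$ vanishes in all rooms except $Q_a$. For $g\in\mathcal H^b$ with $b\neq a$, only the rods contribute to $\fq(u_f,u_g)$, and Green's formula gives
\[
(T_1f,g)=\sum_\pm\iint_{\partial S^\pm\times\partial S^\pm}\mathcal K(p,p')f(p)g(p')\,dp\,dp'.
\]
By~\eqref{eq:point}, $\|T_1\|=O(\varepsilon^2)$, so $T^{-1}=T_0^{-1}+T_0^{-1}T_1T_0^{-1}+O(\varepsilon^4)$. Since $T_0^{-1}F_a\in\mathcal H^a$ is orthogonal to $F_b$,
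\[
M_{ab}=-(T_1T_0^{-1}F_a,T_0^{-1}F_b)+O(\varepsilon^6).
\]
On each pair of windows we may replace $\mathcal K$ by its value at the centers, with total error $o(\varepsilon^4)$. Applying~\eqref{eq:mass} to $T_0^{-1}F_a$ and $T_0^{-1}F_b$, we obtain $M_{ab}=-\varepsilon^4(C_{ab}+o(1))$, which completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
For small $\varepsilon$, the entry $M_{aa}$ has opposite signs on the faces $\tau_a=\pm\tau_0$ of the parameter cube. Likewise, $M_{ab}$ has opposite signs on the faces $t_{ab}=\pm t_0$. By the Poincar\'e--Miranda theorem, $M=0$ at some point of the cube. For these parameters, $1$ is an eigenvalue of $\Omega_\varepsilon$ of multiplicity $N$.

Suppose that it is not stable along a sequence $\varepsilon\to0$. Then there are symmetric matrices $A^\varepsilon$ of norm one with $\sum A^\varepsilon_{ab}h_X(u_a,u_b)=0$ for all $X$. Near $J\times\{h\}\times\{0\}$ the domain is a half-space, so~\eqref{eq:Had} shows that $\sum A^\varepsilon_{ab}\partial_\nu u_a\partial_\nu u_b=0$ on this segment. Divide by $\varepsilon^4$, and pass to a subsequence along which $A^\varepsilon$ and the parameters converge. Lemma~\ref{lem:windows}(3) gives a nontrivial relation $\sum A_{ab}(K\rho_a^+)(K\rho_b^+)=0$ on $J$, contradicting Lemma~\ref{lem:indep}.

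Fix $\varepsilon$ for which the eigenvalue is stable. The domain $\Omega_\varepsilon$ has the required diameter. It satisfies~\eqref{eq:layer}, since it is obtained from $\Omega_0$ by adding a null set. Lemma~\ref{lem:smooth}, followed by Lemma~\ref{lem:persist}, now yields $B$.
\end{proof}

\section{Proof of Theorem 1: Conclusion}\label{sec:final}

It remains to join infinitely many blocks. From now on, $C$ depends only on $d$ and $D$, and $|\partial W|$ denotes the $(d-1)$-dimensional Hausdorff measure of $\partial W$.

\begin{lemma}\label{lem:glue}
For $n\geq1$, let $B_n$ be a smooth bounded domain for which $1$ is a stable eigenvalue of multiplicity $N_n$. Let $\bar r_n>0$ satisfy $\bar r_n\diam B_n\leq2^{-n}/100$. Then there are numbers $r_n\in[\bar r_n/2,\bar r_n]$, indices $k_n$, and a bounded domain $\Omega$, smooth except at one boundary point, such that
\begin{gather}
m_{k_n}(\Omega)\geq N_n,\qquad N_n\leq k_n\leq Cr_n^{-d},\label{eq:index}\\
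V_\Omega(\delta)\leq C\delta+C\sum_nr_n^dV_{B_n}(4\delta/r_n),\qquad|\partial\Omega|\leq C+C\sum_nr_n^{d-1}|\partial B_n|.\label{eq:sum}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathbb B_n$ be the open ball of radius $2^{-n}/10$ around $z_n=(2^{-n},0,\dots,0)$. We construct smooth domains $U_1\subset U_2\subset\cdots$ and diffeomorphisms $\Psi_n$ of $\R^d$, equal to the identity outside a compact set, such that:
\begin{itemize}
\item $z_n\in U_n$, and $\overline{U_n}$ lies in the convex hull of $\mathbb B_1,\dots,\mathbb B_n$;
\item $\{r_1^{-2},\dots,r_n^{-2}\}$ is a stable set of eigenvalues of $\Psi_n(U_n)$, with multiplicities $N_1,\dots,N_n$;
\item $\Psi_1=\mathrm{id}$ and $\|\Psi_{n+1}-\Psi_n\|_{C^n}\leq2^{-n-2}$, so that every $\Psi_n$ is $2$-bi-Lipschitz.
\end{itemize}
Take $r_1=\bar r_1$, and let $U_1$ be a translate of $r_1B_1$ containing $z_1$.

Given $U_n$ and $\Psi_n$, choose $r_{n+1}$ so that $r_{n+1}^{-2}$ is not an eigenvalue of $\Psi_n(U_n)$, and none of $r_1^{-2},\dots,r_n^{-2}$ is an eigenvalue of $r_{n+1}B_{n+1}$. This excludes only finitely many values. Let $B'$ be a translate of $r_{n+1}B_{n+1}$ containing $\Psi_n(z_{n+1})$, and put $W_{n+1}=\Psi_n^{-1}(B')$. The closure of $W_{n+1}$ lies in $\mathbb B_{n+1}$, so it is disjoint from $\overline{U_n}$. Vector fields can thus be chosen independently on the two components of $\Psi_n(U_n)\cup B'$. It follows that $\{r_1^{-2},\dots,r_{n+1}^{-2}\}$ is stable for this set, with the required multiplicities.

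A shortest segment from $\overline{U_n}$ to $\overline{W_{n+1}}$ has length at most $2^{-n}$ and is orthogonal to both boundaries. Let $\Theta_n$ be a tube of small radius around it, reaching slightly into both sets. We flare its ends, on the scale of the radius, so that $U_{n+1}=U_n\cup\Theta_n\cup W_{n+1}$ is smooth. After flattening the two boundaries near the endpoints, one can use a solid of revolution whose ends have a fixed shape. For small radius, therefore,
\[
|\partial\Theta_n|\leq C2^{-n},\qquad V_{\Theta_n}(\delta)\leq C2^{-n}\delta .
\]
As the radius tends to zero, $\Psi_n(U_{n+1})\to\Psi_n(U_n)\cup B'$. For a small enough radius, Lemma~\ref{lem:persist} provides $Y$ such that $\Psi_{n+1}=(\mathrm{id}+Y)\circ\Psi_n$ completes the induction.

The maps $\Psi_n$ converge in every $C^j$ norm to a $2$-bi-Lipschitz diffeomorphism $\Psi$. Set $U=\bigcup_nU_n$ and $\Omega=\Psi(U)$. Outside any neighborhood of the origin, $U$ agrees with $U_n$ for large $n$. Hence $\Omega$ is a domain that is smooth except at $\Psi(0)$. Since $U$ is the union of $U_1$ and the sets $W_n$ and $\Theta_n$, we obtain~\eqref{eq:sum}.

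Fix $j$. For $n\geq j$, take $N_j$ orthonormal eigenfunctions of $\Psi_n(U_n)$ with eigenvalue $r_j^{-2}$. Their pull-backs by $\Psi_n$ are bounded in $H^1_0(U)$, so along a subsequence they converge weakly in $H^1$ and strongly in $L^2$. Every test function on $U$ is supported in some $U_n$, so we can pass to the limit in the pulled-back equation. This gives $N_j$ orthonormal eigenfunctions of $\Omega$ with eigenvalue $r_j^{-2}$. Let $k_j\geq N_j$ be the largest index of this eigenvalue. Since $\Omega\subset(-2,2)^d$, domain monotonicity gives $k_j\leq Cr_j^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be given by Proposition~\ref{prop:block} with $D=d-\frac12$. We first reduce the measure of its boundary, using the perforations of Rauch and Taylor~\cite{RT}.

Take a ball $\mathbb B\supset\overline B$ of radius at most $CN^{1/d}$, and put $\alpha=2d/(2d-3)$. For each cube of the grid $s\mathbb Z^d$ contained in $\mathbb B\setminus\overline B$, remove from $\mathbb B$ the concentric closed ball of radius $s^\alpha$. For small $s$, this leaves a smooth domain $B^s\supset B$. The removed balls have total surface area $O(s^{\alpha(d-1)-d})=o(1)$. Integration along rays from the center of a perforated cube $Q$ gives, for $v\in H^1_0(B^s)$,
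\[
\int_Qv^2\leq Cs^d\Big(\int_{s^\alpha}^{s\sqrt d}r^{1-d}\,dr\Big)\int_Q|\nabla v|^2=o(1)\int_Q|\nabla v|^2,
\]
because $\alpha(d-2)<d$. Weak limits of such functions thus vanish almost everywhere outside $B$, and $B^s\to B$. By Lemma~\ref{lem:persist}, for every $N\geq2$ there is a smooth domain $B(N)$ for which $1$ is a stable eigenvalue of multiplicity $N$, and
\[
\diam B(N)\leq CN^{1/d},\qquad|\partial B(N)|\leq CN^{(d-1)/d}.
\]

Apply Lemma~\ref{lem:glue} with $B_n=B(N_n)$ and $\bar r_n=c\,2^{-n}N_n^{-1/d}$, where $c=c(d)>0$ is small. Then $|\partial\Omega|<\infty$ by~\eqref{eq:sum}. By~\eqref{eq:index}, $k_n\leq C_02^{nd}N_n$, with $C_0$ depending only on $d$. We are free to choose the sequence $N_n$, and we take it increasing so fast that $\omega(k)\geq C_02^{nd}$ for all $k\geq N_n$. Then $k_n\to\infty$, and
\[
m_{k_n}(\Omega)\geq N_n\geq\frac{k_n}{C_02^{nd}}\geq\frac{k_n}{\omega(k_n)} .\qedhere
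\]
\end{proof}

\section{Proof of Theorem 2}\label{sec:Mink}

We apply Lemma~\ref{lem:glue} directly to the domains $B_n$ of Proposition~\ref{prop:block}, with multiplicities $N_n\to\infty$. By~\eqref{eq:block} and~\eqref{eq:sum},
\begin{equation}\label{eq:last}
V_\Omega(\delta)\leq C\delta+C\sum_n\Big(N_nr_n^d\min(\delta/r_n,1)+r_n^D\delta^{d-D}\Big).
\end{equation}
As $\Omega$ is bounded, it suffices to check~\eqref{eq:Mink} for $\delta\leq1$.

Suppose first that $D>d-1$, and take $\bar r_n=N_n^{-1/D}$. Since $D<d$, we can let $N_n$ grow so fast that $\bar r_n\diam B_n\leq2^{-n}/100$ and $\bar r_{n+1}\leq\bar r_n/4$. We have $N_n\leq r_n^{-D}$, so the $n$-th term of the sum in~\eqref{eq:last} is at most
\[
\delta^{d-D}\Big(\min\big\{(\delta/r_n)^{D-d+1},(r_n/\delta)^{d-D}\big\}+r_n^D\Big).
\]
Both exponents in the minimum are positive, and $r_{n+1}\leq r_n/2$. Summing the geometric series gives~\eqref{eq:Mink}. By~\eqref{eq:index},
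\[
m_{k_n}(\Omega)\geq N_n\geq(2r_n)^{-D}\geq c\,k_n^{D/d}.
\]

Now let $D=d-1$. In both cases of~\eqref{eq:block}, $\diam B_n\leq CN_n^{1/(d-1)}$. We may therefore take $\bar r_n=c\,2^{-n}N_n^{-1/(d-1)}$, with $c=c(d)>0$ small. The $n$-th term in~\eqref{eq:last} is then at most $2N_nr_n^{d-1}\delta\leq C2^{-n}\delta$, which proves~\eqref{eq:Mink}. By~\eqref{eq:index}, $k_n^{(d-1)/d}\leq C_12^{n(d-1)}N_n$, with $C_1$ depending only on $d$. Choosing $N_n$ so that $\omega(k)\geq C_12^{n(d-1)}$ for all $k\geq N_n$, we obtain $m_{k_n}(\Omega)\geq k_n^{(d-1)/d}/\omega(k_n)$. \qed

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \emph{Modes and quasimodes}, Funct. Anal. Appl. 6 (1972), 94--101.

\bibitem{BH} P. B\'erard and B. Helffer, \emph{Upper bounds on eigenvalue multiplicities for spheres and plane domains revisited}, arXiv:2202.06587.

\bibitem{CLZ1} Z. Chen, C.-G. Long and S. Zhang, \emph{Arbitrary Dirichlet eigenvalue multiplicities on smooth star-shaped Euclidean domains}, arXiv:2610.39794.

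\bibitem{CLZ2} Z. Chen, C.-G. Long and S. Zhang, \emph{Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains}, arXiv:2611.39408.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. 51 (1976), 43--55.

\bibitem{CdV1} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 599--615.

\bibitem{CdV2} Y. Colin de Verdi\`ere, \emph{Sur une hypoth\`ese de transversalit\'e d'Arnold}, Comment. Math. Helv. 63 (1988), 184--193.

\bibitem{Daners} D. Daners, \emph{Dirichlet problems on varying domains}, J. Differential Equations 188 (2003), 591--624.

\bibitem{HMN} T. Hoffmann-Ostenhof, P. W. Michor and N. Nadirashvili, \emph{Bounds on the multiplicity of eigenvalues for fixed membranes}, Geom. Funct. Anal. 9 (1999), 1169--1188.

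\bibitem{Lap} M. L. Lapidus, \emph{Fractal drum, inverse spectral problems for elliptic operators and a partial resolution of the Weyl--Berry conjecture}, Trans. Amer. Math. Soc. 325 (1991), 465--529.

\bibitem{Nad} N. S. Nadirashvili, \emph{Multiple eigenvalues of the Laplace operator}, Math. USSR-Sb. 61 (1988), 225--238.

\bibitem{NS} Yu. Netrusov and Yu. Safarov, \emph{Weyl asymptotic formula for the Laplacian on domains with rough boundaries}, Comm. Math. Phys. 253 (2005), 481--509.

\bibitem{Polya} G. P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. 24 (1922), 312--324.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. 18 (1975), 27--59.

\bibitem{Seeley} R. Seeley, \emph{An estimate near the boundary for the spectral function of the Laplace operator}, Amer. J. Math. 102 (1980), 869--902.

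\end{thebibliography}

\end{document}
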